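\documentclass[10pt,oneside]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{para}[thm]{}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\TT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{center}
{\bf\Large Spectra of weighted shifts and the isomorphism\\[2pt] theorem for extensions of $C^*$-algebras}\\
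\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the $C^*$-algebra generated by a coefficient algebra $\A$ and a partial isometry $U$ is determined by the endomorphism $a\mapsto UaU^*$ and the spectra of the operators $aU$, $a\in\A$. This removes property $(*)$ from the isomorphism theorem of Lebedev and Odzijewicz and turns that theorem into a criterion. We prove the corresponding criterion for arbitrary $C^*$-correspondences, and we list all ideals, gauge-invariant or not, of every Toeplitz--Pimsner algebra.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\A\subset L(H)$ be a $C^*$-algebra containing $1$, and let $U$ be a partial isometry for which $\delta(a)=UaU^*$ is an endomorphism of $\A$. A basic question about the $C^*$-algebra $\B(\A,U)$ that they generate is how far it depends on the particular operator $U$. Lebedev and Odzijewicz \cite{LO} answered it under two assumptions. The first is that $\A$ is a \emph{coefficient algebra}, that is, $U^*\A U\subset\A$. The second is \emph{property $(*)$}:
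$$
\norm{a_0}\le\norm{U^{*n}a_{-n}+\dots+U^*a_{-1}+a_0+a_1U+\dots+a_nU^n},\qquad a_k\in\A .
$$
Their isomorphism theorem says that $\B(\A,U)$ then depends only on $\A$ and $\delta$.

The first assumption has since been removed, and the theorem has become a case of the gauge-invariant uniqueness theorem for $C^*$-correspondences \cite{Ka04,Ka07,KL}. Work on the second has mostly sought conditions that make it automatic \cite{CKO,KM18,KM26}. When $(*)$ fails, complete descriptions are known for graph algebras and topological graphs \cite{Sz,HS,Ka21}, where the coefficients commute. We know of none for a general $\A$, even when $U$ is unitary. The purpose of this paper is to give one.

The plan is as follows.

Section 2 contains the isomorphism theorem (Theorem \ref{iso}). Let $\phi:\A_1\to\A_2$ be an isomorphism of coefficient algebras with $\phi\circ\delta_1=\delta_2\circ\phi$. We prove that $\phi$ extends to an isomorphism $\B(\A_1,U_1)\to\B(\A_2,U_2)$ taking $U_1$ to $U_2$ \emph{if and only if} the weighted shifts have the same spectra:
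$$
\sigma(aU_1)=\sigma(\phi(a)U_2),\qquad a\in\A_1 .
$$
If the $\A_i$ are not coefficient algebras, one has to add only that $\phi$ matches the ideals $\{a:U_i^*U_ia=a\}$. The criterion holds for every $C^*$-correspondence (Theorem \ref{hom}), with no separability, type or freeness assumption. It rests on a dichotomy: an irreducible representation either has property $(*)$ or is built from a finite cycle of irreducible representations of $\A$ (Theorem \ref{dich}).

In Section 3 we determine when property $(*)$ is automatic (Theorem \ref{auto}). In Section 4 we find all the algebras that occur when it is not. They correspond to the closed subsets, with two simple properties, of an explicit space of functionals (Theorem \ref{class}). This describes the whole ideal lattice of an arbitrary Toeplitz--Pimsner algebra, and so of every Cuntz--Pimsner algebra and every crossed product by $\Z$.

The last section gives three examples. They show that neither the weights nor the condition on the ideals can be omitted, and that the spectral criterion does not carry over to two commuting partial isometries.

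\section{Extensions and their cycles. Isomorphism theorem}

In this section $\A$ is a unital $C^*$-algebra and $X$ is a $C^*$-correspondence over it, that is, a right Hilbert $\A$-module with a unital left action of $\A$ by adjointable operators. The nonunital case reduces to this one by adjoining a unit. Ideals are closed and two-sided. A product of sets, such as $IX$ or $XH$, means the closed linear span of the products.

\begin{para}\label{ext}
The Toeplitz--Pimsner algebra $\TT$ is the universal unital $C^*$-algebra generated by $\A$ and $X$ in which the module operations are products and $\ip{x,y}=x^*y$; see \cite{Ka04}. It is the closed span of the spaces $X^kX^{*l}$, where $X^0=\A$. Put
$$
\K_n=X^nX^{*n},\qquad \F_n=\K_0+\dots+\K_n,\qquad \F=\overline{\textstyle\bigcup_n\F_n}.
$$
These are $C^*$-algebras, and $\F_nX^n\subset X^n$, $\F X^n\subset X^n\F$. The gauge action $\gamma$ of the circle $\T$ fixes $\A$ and satisfies $\gamma_\lambda(x)=\lambda x$ for $x\in X$. For $k\ge0$ the map $E_k(b)=\int_\T\lambda^{-k}\gamma_\lambda(b)\,d\lambda$ has range $X^k\F$.

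An \emph{extension} is a quotient $\B=\TT/N$. We use the same letters for the images of $\A$, $X$, $\F$ in $\B$. The \emph{covariance ideal} of the extension is
$$
J=\A\cap(N+\K_1).
$$
The extension has \emph{property $(*)$} if $\norm{E_0(b)+N}\le\norm{b+N}$ for all $b\in\TT$. This happens exactly when $N$ is invariant under $\gamma$. Indeed, if $b\in N$ and $E_0(b^*b)\in N$, then $\gamma_\lambda(b^*b)\in N$ for all $\lambda$ by positivity and continuity; the converse is clear. In this case $\gamma$ and $E_k$ descend to $\B$, and $E_0$ is faithful.

``Invariant'' will always refer to $\gamma$ when said of an ideal. For an ideal $N$ of an extension with property $(*)$ we put $N^\circ=\bigcap_\lambda\gamma_\lambda(N)$. This is the ideal generated by $N\cap\F$. The representations $\pi\circ\gamma_\lambda$ are called the \emph{rotations} of $\pi$.
\end{para}

\begin{para}\label{pi}
Let $1\in\A\subset L(H)$ and let $\delta(a)=UaU^*$ be an endomorphism of $\A$. Then $U$ is a partial isometry, and $Ua=\delta(a)U$ because $Ua(1-U^*U)a^*U^*=0$. Take $X=\delta(1)\A$ with $\ip{x,y}=x^*y$ and $a\cdot x\cdot b=\delta(a)xb$. This correspondence depends only on $\A$ and $\delta$, and the map $x\mapsto U^*x$ makes $\B(\A,U)$ an extension. In it $X^*=\A U$, $\K_1=U^*\A U$, and
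\begin{equation}\label{J}
J=\{a\in\A:\ U^*Ua=a\}.
\end{equation}
If $\A$ is a coefficient algebra, then $\F=\A$ in $\B(\A,U)$, and property $(*)$ is the one stated in the introduction. Moreover $U^*U$ is then a central projection of $\A$, and $J=U^*U\A$ is the annihilator of $\ker\delta$.
\end{para}

The first lemma is Katsura's form of the gauge-invariant uniqueness theorem \cite{Ka07}. We include a short proof.

\begin{lem}\label{core}
Let $N_1,N_2$ be ideals of $\TT$ with covariance ideals $J_1,J_2$. Then $N_1^\circ\subset N_2$ if and only if $\A\cap N_1\subset N_2$ and $J_1\subset J_2$.
\end{lem}

\begin{proof}
Necessity is clear, since $N_1\cap\F\subset N_1^\circ$. For sufficiency we show by induction that $N_1\cap\F_n\subset N_2$; the case $n=0$ is assumed. Let $b=a+k\in N_1$ with $a\in\A$ and $k\in\K_1+\dots+\K_n$. Let $(u_i)$ be an approximate unit of $\K_1$, so that $u_iku_i\to k$. Since $X^*bX\subset N_1\cap\F_{n-1}\subset N_2$, we have $u_ibu_i\in N_2$.

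Modulo $N_1$ we have $a=-k$, so $a$ is the limit of the elements $u_iau_i\in\K_1$. Hence $a\in J_1\subset J_2$. Therefore $b=\lim u_ibu_i=0$ modulo $N_2$.
\end{proof}

\begin{lem}\label{rot}
Let $N$ be an ideal of an extension with property $(*)$.

(i) If an irreducible representation $\pi$ vanishes on $N^\circ$, then some rotation of $\pi$ vanishes on $N$.

(ii) If $N\ne0$ and $N^\circ=0$, there is $p\ge1$ with the following property. For every $\eps>0$ there is a nonzero ideal $V\subset N$ such that $V\cap\gamma_\mu(V)=0$ whenever $|\mu^p-1|>\eps$.
\end{lem}

\begin{proof}
For $F\subset\T$ put $N_F=\bigcap_{\lambda\in F}\gamma_\lambda(N)$. If $b\in N$ is positive and $t>0$, then $(b-t)_+\in\gamma_\lambda(N)$ as soon as $\norm{b-\gamma_\lambda(b)}\le t$. So a representation that is nonzero on $N$ is nonzero on $N_W$ for some neighbourhood $W$ of $1$.

(i) If no rotation vanishes on $N$, this observation gives a finite cover of $\T$ by open sets $W_i$ with $\pi(N_{W_i})\ne0$. Since $\ker\pi$ is prime, $\pi$ is nonzero on $\bigcap_iN_{W_i}=N^\circ$.

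(ii) Choose an open arc $W\ni1$ with $N_{WW}\ne0$. Call an open set $F\supset W$ admissible if $N_{WF}\ne0$. Then $WF\ne\T$, so $m(W)\le m(F)\le1-m(W)$, where $m$ is normalized Haar measure. Choose admissible sets $W=F_0\subset F_1\subset\dots$ such that $m(F)<m(F_n)+1/n$ for every admissible $F\supset F_{n-1}$. Their union $F_\infty$ has measure strictly between $0$ and $1$. Hence $\int_{F_\infty}\lambda^p\,d\lambda\ne0$ for some $p\ge1$.

Put $V=N_{WF_n}$. If $V\cap\gamma_\mu(V)\ne0$, then $F_n\cup\mu F_n$ is admissible, and so
$$
|\mu^p-1|\,\Big|\int_{F_n}\lambda^p\,d\lambda\Big|\le m(F_n\triangle\mu F_n)<2/n .
$$
For large $n$ this forces $|\mu^p-1|\le\eps$.
\end{proof}

\begin{para}
A \emph{return} of degree $p\ge1$ and constant $c<1$ in an extension $\B$ consists of a nonzero hereditary $C^*$-subalgebra $D$ of the image of $\A$ and an element $y\in X^p$ such that
\begin{equation}\label{ret}
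\norm{ydy^*-d}\le c\norm d,\qquad d\in D .
\end{equation}
\end{para}

Returns appear whenever a quotient loses property $(*)$.

\begin{prop}\label{exist}
Let $\B$ have property $(*)$ and contain an ideal $N\ne0$ with $N^\circ=0$. Then there is $p\ge1$ such that, for every $c\in(0,1)$, $\B$ has a return of degree $p$ and constant $c$.
\end{prop}

\begin{proof}
Put $\eps=c/32$ and take $p$ and $V$ from Lemma \ref{rot}(ii). Let $G$ be the smallest invariant ideal containing $V$. Extend a faithful nondegenerate representation of $V$ to a representation $q$ of $\B$. Its kernel is the annihilator of $V$, so $q(\gamma_\lambda(V))=0$ for $|\lambda^p-1|>\eps$. An element of $\F$ that annihilates $V$ annihilates every $\gamma_\lambda(V)$, and hence $G$. Thus $q$ is isometric on $G\cap\F$.

We shall use the following estimate twice. Suppose that
\begin{equation}\label{fg}
0\le f\in G\cap\F,\quad\norm f=1,\quad g\in X^p\F,\quad\norm{q(f-g)}\le\eta,
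\end{equation}
where $0<\eta<1$. Put $h=(f-1+\eta)_+\ne0$ and let $e$ be the range projection of $q(h)$. Then $\norm{(q(g)-1)e}\le2\eta$. For $d\in\overline{h\F h}$ the element $gdg^*-d$ lies in $G\cap\F$, and $q(d)=eq(d)e$. Therefore
\begin{equation}\label{est}
\norm{gdg^*-d}\le(4\eta+4\eta^2)\norm d\le8\eta\norm d,\qquad d\in\overline{h\F h}.
\end{equation}

Take a positive $b\in V$ with $\norm{E_0(b)}=1$. For unit vectors $\xi,\zeta$ the Cauchy--Schwarz inequality gives
$$
|\ip{q(E_0(b)-E_p(b))\xi,\zeta}|\le\eps\int_\T|\ip{q(\gamma_\lambda(b))\xi,\zeta}|\,d\lambda\le\eps .
$$
The union of the algebras $G\cap\F_m$ is dense in $G\cap\F$. Perturbing $E_0(b)$ and $E_p(b)$, we obtain $m\ge1$, $f\in\F_m$ and $g\in X^p\F_m$ that satisfy \eqref{fg} with $\eta=2\eps$.

Consider the decreasing ideals $\mathcal G_k=X^k\F X^{*k}$ of $\F$. Suppose $\overline{h\F h}\subset\mathcal G_k$. Then $gdg^*\in\mathcal G_{k+p}$ for $d\in\overline{h\F h}$. By \eqref{est} the quotient homomorphism $\overline{h\F h}\to\F/\mathcal G_{k+p}$ has norm less than $1$, so it is zero. By induction $h$ lies in every $\mathcal G_k$. In particular $hX^m\ne0$.

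Choose $s\in hX^m\subset G\cap X^m$ of norm $1$, and put $a=s^*s\in G\cap\A$ and $y=s^*gs\in X^p$. Since $q(s)=eq(s)$, the pair $(a,y)$ satisfies \eqref{fg} with $\eta=4\eps$. By \eqref{est}, the hereditary subalgebra of $\A$ generated by $(a-1+4\eps)_+$ and the element $y$ form a return with constant $32\eps=c$.
\end{proof}

\begin{para}\label{theta}
Let an extension be represented on $H$; we omit the symbol of the representation. Put $M=\A'$. Since $XH\cong X\otimes_\A H$, every $T\in M$ defines an operator $\theta(T)$ equal to $1\otimes T$ on $XH$ and to $0$ on $(XH)^\perp$. The map $\theta$ is a normal $*$-endomorphism of $M$, and
$$
\theta^k(T)y=yT,\qquad y\in X^k .
$$
For a projection $f\in M$, the range of $\theta^k(f)$ is $X^kfH$. A projection fixed by $\theta$ commutes with the whole extension. By Rieffel's theorem \cite[Theorem 6.23]{Ri}, $\theta(M)$ is the commutant of $\K_1$ on $XH$.

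For an ideal $I$ of $\A$, let $z_I$ be the projection onto $IH$. It is central in $M$. As $z_I\theta^k(T)=0$ is equivalent to $IX^kT=0$, we have
\begin{equation}\label{ker}
z_I\theta^k(T)=0\iff z_{X^{*k}IX^k}\,T=0 .
\end{equation}
If $z\in M$ is a central projection with $z\le\theta(z)$, then $\theta_z(T)=z\theta(T)$ is a unital endomorphism of $Mz$, and $\theta_z^k(T)=z\theta^k(T)$.
\end{para}

\begin{prop}\label{inner}
Let $(D,y)$ be a return of degree $p$, and consider the ideal $I_D=\sum_{j=0}^{p-1}X^{*j}DX^j$ of $\A$. In every representation the projection $z=z_{I_D}$ satisfies $z\le\theta(z)$, and $\theta_z$ is an automorphism of $Mz$ whose $p$-th power is inner.
\end{prop}

\begin{proof}
Call a central projection $z'\in M$ \emph{good} if there is a unitary $u\in Mz'$ such that $z'\theta^p(T)=uTu^*$ for all $T\in M$. Central subprojections and orthogonal sums of good projections are good, and hence so are suprema.

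Let $e$ be the projection onto $DH$ and $z_0=z_{\A D\A}$ its central support. Inequality \eqref{ret} passes to the image of $D$ and then, by the Kaplansky density theorem, to $e\A''e$.

\emph{Step 1: $z_0$ is good.} It is enough to find a nonzero good projection under each nonzero central projection $z'\le z_0$. For a nonzero projection $f\le ez'$ of $\A''$, put $w=fyf$ and $\D=f\A''f$, both acting on $fH$. Then
\begin{equation}\label{w}
\norm{wdw^*-d}\le c\norm d,\qquad d\in\D .
\end{equation}
In particular $1-c\le ww^*\le1+c$. So the infimum $\mu$ of $\norm{fyf}$ over all such $f$ satisfies $|\mu^2-1|\le c$. Fix $\eta>0$ with $\eta(2\mu+\eta)<2-2c$, and fix $f$ with $\norm w\le\mu+\eta$.

Since $y^*\A''y\subset\A''$, we have $|w|\in\D$. Each nonzero spectral projection $f'$ of $|w|$ satisfies $\norm{wf'}\ge\norm{f'yf'}\ge\mu$. Hence $\mu\le|w|\le\mu+\eta$. Thus $w=v|w|$ with $v$ unitary on $fH$ and $\norm{w-\mu v}\le\eta$.

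The relation $\theta^p(T)w=wT$ gives $\theta^p(T)f=vTv^*$ for $T\in M$. So $v(Mf)v^*\subset Mf$, and taking commutants we get
$$
\D\subset v\D v^*=w\D w^* .
$$
For $0\le t\le1$ the maps $d\mapsto d+t(wdw^*-d)$ from $\D$ to $v\D v^*$ are bounded below by $1-c$. The map with $t=1$ is onto. By the method of continuity, so is the map with $t=0$. Hence $\mathrm{Ad}\,v$ is an automorphism of $\D$, and by \eqref{w}
$$
\norm{\mathrm{Ad}\,v-\mathrm{id}}\le|1-\mu^2|+\eta(2\mu+\eta)+c<2 .
$$
An automorphism of a von Neumann algebra at distance less than $2$ from the identity is inner \cite{KR}. So $v=v_1v_2$ with unitaries $v_1\in\D$ and $v_2\in Mf$, and $\theta^p(T)f=v_2Tv_2^*$. If $z''$ is the central support of $f$, then $T\mapsto Tf$ is an isomorphism of $Mz''$ onto $Mf$. Hence $z''$ is good.

\emph{Step 2.} Let $u\in Mz_0$ be the unitary given by Step 1. Define normal homomorphisms $\kappa_j:M\to Mz_0$ by $\kappa_j(T)=z_0\theta^j(T)$ for $0\le j\le p$. They are onto, because $\kappa_j\circ\theta^{p-j}=\kappa_p$ is onto. By \eqref{ker}, $\kappa_j$ has kernel $M(1-z_j)$, where $z_j=z_{X^{*j}DX^j}$. In particular $z_p=z_0$.

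For $j<p$ we have $\kappa_j(\theta(z_{j+1}))=\kappa_{j+1}(z_{j+1})=z_0$, whence $z_j\le\theta(z_{j+1})$. Let $u_j\in Mz_j$ be the unitary with $\kappa_j(u_j)=u$. Then
$$
\kappa_j(\theta^p(T))=u\,\kappa_j(T)u^*=\kappa_j(u_jTu_j^*),
$$
so $z_j$ is good. Therefore $z=z_0\vee\dots\vee z_{p-1}$ is good and $z\le\theta(z)$. Thus $\theta_z^p$ is an inner automorphism, and so $\theta_z$ is bijective.
\end{proof}

\begin{para}\label{cyc}
An irreducible representation of an extension is a \emph{cycle of length $n$} if there are pairwise orthogonal projections $z_j$, $j\in\Z/n$, each of them both central and minimal in $M$, such that $z_{j+1}\le\theta(z_j)$. The spaces $H_j=z_jH$ then carry pairwise inequivalent irreducible representations of $\A$. From $H_{j+1}\subset XH_j$ we get
\begin{equation}\label{shift}
X^*H_{j+1}=H_j,\qquad z_{j+1}x=z_{j+1}xz_j\quad(x\in X).
\end{equation}
We call $\bigoplus_jH_j$ the \emph{base} of the cycle. A vector $n^{-1/2}\sum_j\xi_j$, where $\xi_j\in H_j$ are unit vectors, is called \emph{balanced}. Rotations change neither $M$ nor $\theta$, so they take cycles to cycles with the same base.
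\end{para}

\begin{lem}\label{erg}
Consider an irreducible representation of an extension.

(i) If $f\in M$ is a nonzero projection with $f\le\theta(f)$, then $\theta^k(f)\uparrow1$. If the representation is a cycle, then $fH$ contains its base. In particular, the base is unique.

(ii) Let $z\in M$ be a nonzero central projection with $z\le\theta(z)$, and let $\theta_z$ be an automorphism with $\theta_z^p$ inner. Then the representation is a cycle with base $zH$, and its length divides $p$.
\end{lem}

\begin{proof}
(i) The limit of $\theta^k(f)$ is a nonzero projection fixed by $\theta$, so it is $1$. Consequently two such projections $f$ cannot be orthogonal. In a cycle this gives $fz_j\ne0$, that is $H_j\subset fH$, for some $j$. Since $X^*fH\subset X^*XfH\subset fH$, \eqref{shift} shows that $fH$ contains every $H_j$.

(ii) By the proof of (i), $\theta_z$ fixes no projections except $0$ and $z$. So it is ergodic, and its eigenspaces have dimension at most $1$. The fixed algebra of $\theta_z^p$ is a sum of $p$ of these eigenspaces. As $\theta_z^p$ is inner, this algebra contains a maximal abelian subalgebra of $Mz$. Hence $Mz$ is finite-dimensional.

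By ergodicity $\theta_z$ permutes the simple summands of $Mz$ cyclically; let $n$ be their number. On each summand $\theta_z^n$ is both ergodic and inner, so each summand is $\C$. The units of the summands are the required projections $z_j$, and $\theta_z^p=\mathrm{id}$ gives $n\mid p$.
\end{proof}

\begin{thm}\label{dich}
An irreducible representation of $\TT$ whose kernel is not invariant is a cycle.
\end{thm}

\begin{proof}
Let $P$ be the kernel. Proposition \ref{exist}, applied to the ideal $P/P^\circ$, gives a return $(D,y)$ in $\TT/P^\circ$. The representation is nonzero on $D$, because $P\cap\A\subset P^\circ$. Now apply Proposition \ref{inner} and Lemma \ref{erg}(ii).
\end{proof}

Next we show that a single element of $X$ separates a cycle from any quotient through which it does not factor. We use Kadison's transitivity theorem for finitely many inequivalent irreducible representations \cite[2.8.3]{Dix}.

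\begin{lem}\label{peak}
Let $\pi$ be a cycle of an extension $\B$, let $\xi=n^{-1/2}\sum_j\xi_j$ be a balanced vector, and let $\psi$ be its vector state. Put $S=\{x\in X:\norm x\le1,\ \pi(x)\xi=\xi\}$.

(i) There is $x\in S$ with $\pi(x)\xi_j=\xi_{j+1}$ for all $j$.

(ii) The state $\psi$ is the only state of $\B$ that equals $1$ on $S$.

(iii) If $N$ is an ideal with $\pi(N)\ne0$, then $1-x$ is invertible modulo $N$ for some $x\in S$.
\end{lem}

\begin{proof}
(i) The linking algebra $\left(\begin{smallmatrix}\K_1&X\\X^*&\A\end{smallmatrix}\right)$ acts on the spaces $XH_j\oplus H_j$. These representations are irreducible and pairwise inequivalent, because $H_j$ is a cyclic subspace and the same is true of the corner $\A$ on the spaces $H_j$. By transitivity there is a self-adjoint $b$ in the linking algebra for which each $(\xi_{j+1},\pm\xi_j)$ is an eigenvector with eigenvalue $\pm1$. By functional calculus we may take $\norm b\le1$. Let $x$ be the upper right entry of $b$.

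(ii) Let a state $\psi'$ equal $1$ on $S$, and take $x$ from (i). The GNS vector of $\psi'$ is fixed by $x$ and $x^*$. Hence
$$
\psi'(st^*)=\psi'(x^{*k}s\cdot t^*x^l),\qquad s\in X^k,\ t\in X^l,
$$
and the argument on the right lies in $\A$. The same formula holds for $\psi$. So it suffices to prove that $\psi'=\psi$ on $\A$.

Let $a,b\in\A$ be self-adjoint with $a\xi_j=t_j\xi_j$ and $b\xi_{j+1}=t_j\xi_{j+1}$ for some real numbers $t_j$. Then $e^{-irb}xe^{ira}\in S$ for all real $r$. Applying $\psi'$ and differentiating at $r=0$, we get $\psi'(a)=\psi'(b)$.

Taking $a=d^*d$ and $b=0$, we see that $\psi'(d)=\psi'(d^*)=0$ whenever $d\in\A$ and $d\xi=0$. Next choose self-adjoint $e_j\in\A$ with $e_j\xi_j=\xi_j$ and $e_j\xi_k=0$ for $k\ne j$. Then $\psi'(e_j)=\psi'(e_{j+1})$ and $\psi'(1-\sum_je_j)=0$, so $\psi'(e_j)=1/n$.

Finally, for a self-adjoint $a\in\A$ put $a'=a-\sum_j\ip{a\xi_j,\xi_j}e_j$. Since $a'\xi_j\perp\xi_j$, there is a self-adjoint $e\in\A$ with $e\xi_j=\xi_j$ and $ea'\xi_j=0$ for all $j$. Both $a'(1-e)$ and $ea'$ annihilate $\xi$, and $a'=a'(1-e)+(ea')^*$. So $\psi'(a')=0$, which means $\psi'(a)=\psi(a)$.

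(iii) Suppose not. Then for every $x\in S$ some state of $\B/N$ takes the value $1$ at $x$. The set $S$ is convex, and a state equal to $1$ at the mean of finitely many elements of $S$ equals $1$ at each of them. By compactness some state of $\B/N$ equals $1$ on all of $S$. By (ii) we get $\psi(N)=0$, and so $\pi(N)=0$.
\end{proof}

We can now compare two arbitrary extensions.

\begin{thm}\label{hom}
Let $q_i:\TT\to\B_i$, $i=1,2$, be extensions with kernels $N_i$ and covariance ideals $J_i$. There is a $*$-homomorphism $\Phi:\B_1\to\B_2$ with $\Phi\circ q_1=q_2$ if and only if

(a) $\A\cap N_1\subset\A\cap N_2$ and $J_1\subset J_2$, and

(b) whenever $x\in X$, $\norm x\le1$ and $1-q_1(x)$ is invertible, $1-q_2(x)$ is invertible.

\noindent Condition (b) may be replaced by

(b$'$) $\norm{1+q_2(x)}\le\norm{1+q_1(x)}$ for all $x\in X$.
\end{thm}

\begin{proof}
All the conditions are necessary. For a contraction $T$ one has $1\in\sigma(T)$ if and only if $\norm{1+T}=2$, so (b$'$) implies (b).

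Assume (a), and suppose that $N_1\not\subset N_2$. Choose an irreducible representation $\pi$ with $\pi(N_2)=0$ and $\pi(N_1)\ne0$. By Lemma \ref{core} it vanishes on $N_1^\circ$. By Lemma \ref{rot}(i) one of its rotations vanishes on $N_1$. So $\ker\pi$ is not invariant, and $\pi$ is a cycle by Theorem \ref{dich}. Lemma \ref{peak}(iii) gives a contraction $x\in X$ such that $1-q_1(x)$ is invertible while $\pi(x)$ has the eigenvalue $1$. Then $1-q_2(x)$ is not invertible, and (b) fails.
\end{proof}

For partial isometries this gives the isomorphism theorem announced in the introduction.

\begin{thm}\label{iso}
For $i=1,2$ let $\A_i\subset L(H_i)$ be a $C^*$-algebra containing $1$, and let $\delta_i(a)=U_iaU_i^*$ be an endomorphism of $\A_i$. Define $J_i$ by \eqref{J}. Let $\phi:\A_1\to\A_2$ be an isomorphism with $\phi\circ\delta_1=\delta_2\circ\phi$. The following conditions are equivalent:

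(i) $\phi$ extends to an isomorphism $\B(\A_1,U_1)\to\B(\A_2,U_2)$ that takes $U_1$ to $U_2$;

(ii) $\phi(J_1)=J_2$, and $\sigma(aU_1)=\sigma(\phi(a)U_2)$ for all $a\in\A_1$;

(iii) $\phi(J_1)=J_2$, and $\norm{1+aU_1}=\norm{1+\phi(a)U_2}$ for all $a\in\A_1$.

\noindent If $\A_1$ and $\A_2$ are coefficient algebras, the equality $\phi(J_1)=J_2$ holds automatically.
\end{thm}

\begin{proof}
Identify $\A_1$ with $\A_2$ by $\phi$. By \ref{pi} both algebras are extensions for the same correspondence, and the operators $aU_i$ are the adjoints of the images of its elements. Apply Theorem \ref{hom} in both directions. For coefficient algebras $J_i$ is the annihilator of $\ker\delta_i$, which $\phi$ preserves.
\end{proof}

\begin{cor}\label{circ}
An extension has property $(*)$ if and only if the spectrum in it of every $x\in X$ is invariant under rotations. In particular, $\B(\A,U)$ has property $(*)$ if and only if every $\sigma(aU)$, $a\in\A$, is invariant under rotations.
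\end{cor}

\begin{proof}
Apply Theorem \ref{hom} to the quotient map $q$ and the maps $q\circ\gamma_\lambda$.
\end{proof}

\begin{rem}
The theorem of \cite{LO} is the case of circular spectra. In that case a contraction $aU$ has $1$ in its spectrum exactly when its spectral radius
$$
\lim_n\norm{a\delta(a)\cdots\delta^{n-1}(a)\delta^n(1)}^{1/n}
$$
equals $1$, so condition (b) holds automatically.

Theorem \ref{hom} also covers any bounded operator $U$ with $U\A U^*\subset\A$. One takes $X=\A U^*\A$, which depends only on the completely positive map $\delta$. The algebra $\B(\A,U)$ is then determined by $\A$, $\delta$, the covariance ideal and the norms of the finite sums $1+\sum_ka_kUb_k$.
\end{rem}

\begin{rem}
That property $(*)$ forces circular spectra is classical \cite{AL,BK}; the content of Corollary \ref{circ} is the converse. Its closest predecessor is Szyma\'nski's uniqueness theorem for graph algebras \cite{Sz}, which requires full spectrum for each loop without exits. For a local homeomorphism, Katsura \cite[Section 2]{Ka21} uses the spectrum of an element of degree one to distinguish the primitive ideals over an isolated periodic orbit.

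Lemma \ref{rot} and the notion of a return are modelled on the work of Olesen--Pedersen \cite{OP} and Kishimoto \cite{Ki} on the Connes spectrum. The endomorphism $\theta$ is familiar from the Wold decomposition of Muhly and Solel \cite{MuSo}. Lemma \ref{peak}(ii) extends the usual uniqueness argument for Cuntz states. The passage from a near inclusion to an equality, used in Propositions \ref{exist} and \ref{inner}, also occurs in the proof of the simplicity criterion of Mukohara and Suzuki \cite{MS}.
\end{rem}

\section{Periodic ideals. Automatic property $(*)$}

In this section and the next, $\B$ is an extension with property $(*)$. We replace $\A$ and $X$ by their images in $\B$ and put $J=\A\cap\K_1$. Thus $\B$ is the relative Cuntz--Pimsner algebra of $(X,J)$. By Lemma \ref{core}, the extensions that are faithful on $\A$ and have covariance ideal $J$ are exactly the quotients $\B/N$ with $N^\circ=0$. We first decide when $\B$ is the only one.

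\begin{para}
An ideal $I$ of $\A$ is \emph{reversible} if $Y=IX$ satisfies
$$
YY^*=Y^*Y=I .
$$
In terms of $(X,J)$ this says that $I\subset J$ and that $IX$ is an $I$--$I$ imprimitivity bimodule. Induction through $Y$ then defines a homeomorphism $\widehat Y$ of the spectrum of $I$. We call $I$ \emph{periodic}, with period $p\ge1$, if moreover $\widehat Y^p=\mathrm{id}$.
\end{para}

\begin{lem}\label{rev}
(i) An ideal $I$ of $\A$ is reversible if and only if, in every representation of $\B$, the projection $z=z_I$ satisfies $z\le\theta(z)$ and $\theta_z$ is an automorphism.

(ii) If $I$ is reversible, then $I\F I=I$, and $N^\circ I=0$ for every ideal $N$ of $\B$ with $N\cap I=0$.

(iii) For every return $(D,y)$ the ideal $I_D$ is periodic.

(iv) Let $I$ have period $p$. An irreducible representation of $\B$ in which $IH$ contains an irreducible $\A$-subspace is a cycle with base $IH$, and its length divides $p$. This applies to every cycle that is nonzero on $I$.
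\end{lem}

\begin{proof}
(i) If $I$ is reversible, then $Y=YI$ and $IH=YIH\subset XIH$, so $z\le\theta(z)$. Under the identification $IH\cong Y\otimes_IIH$ we have $\theta_z(T)=1\otimes T$. This is an automorphism by Rieffel's theorem.

For the converse we work in the universal representation of $\B$, where $C^*$-subalgebras with the same weak closure coincide. The map $T\mapsto z\theta(T)=\theta_z(zT)$ has kernel $M(1-z)$, so \eqref{ker} gives $Y^*Y=X^*IX=I$. The projection $z\le\theta(1)$ commutes with $\theta(M)$, so it lies in the weak closure of $\K_1$. Hence the weak closure of $YY^*=I\K_1I$ is the commutant of $z\theta(M)=Mz$ on $zH$. This is also the weak closure of $I$.

(ii) Since $IX=IXI$, we have $IX^n=Y^n$ and $I\K_nI=Y^nY^{*n}=I$. If $b\in N^\circ$ and $a\in I$, then $E_0(a^*b^*ba)\in N\cap I\F I=0$, so $ba=0$.

(iii) The ideal $I_D$ is reversible by (i) and Proposition \ref{inner}. For any reversible ideal and any minimal projection $f\in Mz$ we have
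\begin{equation}\label{dual}
\theta_z(f)H=YfH\cong Y\otimes_IfH .
\end{equation}
Every irreducible representation of $I_D$ occurs as such a space $fH$ in some representation of $\B$. As $\theta_z^p$ is inner, $\theta_z^p(f)$ is equivalent to $f$. So $\widehat Y^p=\mathrm{id}$.

(iv) Let $f\in Mz$ be a minimal projection and $z'$ its central support, so that $Mz'$ is a factor of type I. By \eqref{dual}, $\theta_z^p(z')=z'$. The automorphism $\theta_z$ is ergodic, as in Lemma \ref{erg}, so $z=\bigvee_{j<p}\theta_z^j(z')$. Thus $Mz$ is a finite sum of type I factors, each preserved by $\theta_z^p$. Hence $\theta_z^p$ is inner, and Lemma \ref{erg}(ii) applies. The last assertion follows from Lemma \ref{erg}(i).
\end{proof}

\begin{thm}\label{auto}
The following conditions are equivalent:

(i) some extension that is faithful on $\A$ and has covariance ideal $J$ fails to have property $(*)$;

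(ii) $\B$ has a return with some constant $c<1$;

(iii) $\B$ has returns with arbitrarily small constants.

\noindent They imply

(iv) $\A$ has a nonzero periodic ideal.

\noindent If $\A$ is separable or of type I, all four conditions are equivalent.
\end{thm}

\begin{proof}
Proposition \ref{exist} gives (i)$\Rightarrow$(iii). The implication (iii)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(iv) is Lemma \ref{rev}(iii).

(ii)$\Rightarrow$(i). Let $(D,y)$ have degree $p$ and constant $c$. Put $\alpha=\arccos\sqrt{(1-c)/(1+c)}$, and assume first that $p\alpha<\pi$.

Let $\rho$ be an irreducible representation that is nonzero on $D$, and let $e$ be the projection onto $DH$. By Proposition \ref{inner} and Lemma \ref{erg}, $\rho$ is a cycle whose length divides $p$ and whose base contains $eH$. So $e\A''e=\bigoplus_jL(eH_j)$, and by \eqref{shift} the operator $eye$ is a direct sum of at most $p$ operators $w_j$ on the spaces $eH_j$. Applying \eqref{ret} to rank one projections, we get
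$$
1-c\le|\ip{w_j\xi,\xi}|^2\le1+c
$$
for unit vectors $\xi\in eH_j$. The numerical range of $w_j$ is convex, so it lies in a sector of opening $2\alpha$. After rotating $\rho$, we may assume that all these sectors miss
$$
\Sigma=\{\zeta\ne0:\ |\arg\zeta|<\pi/p-\alpha\}.
$$

Let $N$ be the common kernel of the representations rotated in this way and of the irreducible representations that vanish on $D$. Every irreducible representation has a rotation vanishing on $N$, so $N^\circ=0$. Let $0\le d\in D$ and $t>0$. In each of the chosen representations $dyd$ is a direct sum of operators whose numerical ranges miss $\Sigma$. Hence $dyd-t$ has there an inverse of norm at most $1/\mathrm{dist}(t,\C\setminus\Sigma)$. So $dyd-t$ is invertible modulo $N$.

Now fix one $\rho$ and a unit vector $\xi\in eH_j$. By transitivity there is $0\le d\in D$ that fixes $\xi$ and annihilates $w_j\xi-\ip{w_j\xi,\xi}\xi$. Then $\rho(dyd)$ has the nonzero eigenvalue $\ip{w_j\xi,\xi}$. The spectrum of $dyd$ in $\B$ is invariant under rotations, so it contains some $t>0$. Therefore $N\ne0$, which is (i).

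In general, the algebra generated by $\A$ and $X^p$ is an extension with property $(*)$ for the correspondence $X^p$. In it $(D,y)$ is a return of degree $1$, and $\alpha<\pi$, so the case just treated applies. By Proposition \ref{exist} this algebra has returns of a fixed degree $p'$ with arbitrarily small constants. They are returns of degree $pp'$ in $\B$, and the case just treated applies to $\B$ once the constant is small enough.

(iv)$\Rightarrow$(i). We use the following theorem \cite[Section 9]{KM18}. If the unit fibre of a Fell bundle over $\Z$ is separable or of type I, and meets every nonzero ideal of the section algebra, then the dual action on its spectrum is topologically free. Let $I\ne0$ be periodic. The hereditary subalgebra $I\B I$ is the section algebra of the bundle with fibres $I$, $Y^n$, $Y^{*n}$, and $\widehat Y^p=\mathrm{id}$. So $I\B I$ has a nonzero ideal $N_1$ with $N_1\cap I=0$. The ideal $N=\B N_1\B$ lies in $\B I\B$ and satisfies $N\cap I=0$. By Lemma \ref{rev}(ii), $N^\circ=0$.
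\end{proof}

\begin{rem}
Carlsen, Kwa\'sniewski and Ortega \cite{CKO} obtained necessary and sufficient conditions of this kind when $\ip{X,JX}$ is liminal, and sufficient conditions for uniqueness in general. Using a result of Geffen and Ursu, Kwa\'sniewski and Meyer \cite{KM26} showed that (i) fails exactly when the inclusion $\F\subset\B$ is aperiodic. For coefficient algebras, where $\F=\A$, Theorem \ref{auto} is therefore a variant of known results. Its new point is that the obstruction can always be found in $\A$ itself. We do not claim (iv)$\Rightarrow$(i) for arbitrary $\A$, and this implication is not used below.
\end{rem}

\section{Classification of extensions}

We keep the notation of Section 3 and describe all ideals $N$ of $\B$ with $N^\circ=0$. The main step is to show that such an ideal lives entirely over the periodic ideals of $\A$.

\begin{prop}\label{loc}
Let $N^\circ=0$. Every irreducible representation $\pi$ of $\B$ with $\pi(N)\ne0$ is a cycle and is nonzero on some periodic ideal.
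\end{prop}

\begin{proof}
By Lemma \ref{rot}(i) and Theorem \ref{dich}, $\pi$ is a cycle. By Lemma \ref{peak}(iii) there is a contraction $x\in X$ such that $\pi(x)$ has the eigenvalue $1$ and $1-x$ is invertible in $\B/N$. Let $K$ be the norm of this inverse, and fix an integer $r>4K^2$. Let $I_0$ be the ideal of $\A$ generated by $(x^{*r}x^r-\frac12)_+$, and put
$$
I=\sum_{j=0}^{r-1}X^{*j}I_0X^j,\qquad Y=IX,\qquad C=YY^* .
$$
Then $\pi(I)\ne0$. We show that $I$ is periodic.

\emph{Step 1. In a representation vanishing on $N$, let $f\in M$ be a projection with $f\theta^j(f)=0$ for $1\le j\le r$. Then $I_0f=0$.}

Otherwise there is a unit vector $\zeta\in fH$ with $\norm{x^r\zeta}^2>\frac12$. The vectors $x^j\zeta\in\theta^j(f)H$, $0\le j\le r$, are pairwise orthogonal. So $v=\sum_{j<r}x^j\zeta$ satisfies
$$
r/2\le\norm v^2\le K^2\norm{(1-x)v}^2=K^2\norm{\zeta-x^r\zeta}^2\le2K^2,
$$
contrary to the choice of $r$.

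\emph{Step 2. Every invariant ideal $G$ that contains $N$ contains $I$.}

Let $\rho$ be a faithful representation of $\B/G$. Apply Step 1 to $\int^\oplus\rho\circ\gamma_\lambda\,d\lambda$, with $f$ the projection onto the constant functions. This gives $I_0\subset G$, and so $I\subset G$.

\emph{Step 3. Every irreducible representation that is nonzero on $I$ is a cycle of length at most $r$ with base $IH$.}

After a rotation we may assume that it vanishes on $N$. By Step 2 its kernel is not invariant, so it is a cycle. Let $z$ be the projection onto its base. By Lemma \ref{erg}(i), $1-z$ is the sum of the projections $\theta^{k+1}(z)-\theta^k(z)$, $k\ge0$, and Step 1 applies to each of them. So $I_0H$ is a nonzero sum of some of the spaces $H_j$.

If the length exceeded $r$, then for $1\le i\le r$ the projection $z_j\le\theta^i(z_{j-i})$ would be orthogonal to $\theta^i(z_j)$. Step 1 would then give $I_0z_j=0$ for all $j$. So the length is at most $r$, and $IH=\sum_{j<r}X^{*j}I_0H$ is the whole base by \eqref{shift}.

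\emph{Step 4. $Y^*Y=I\subset C$.}

A closed left ideal is the intersection of the left kernels of the pure states that vanish on it \cite[2.9.5]{Dix}. This has the following consequence. Let $Q$ be a $C^*$-subalgebra with approximate unit $(u_i)$. Then
\begin{equation}\label{range}
bH\subset QH\ \text{ in every irreducible representation}\quad\Longrightarrow\quad u_ib\to b .
\end{equation}
By Step 3 and \eqref{shift}, every irreducible representation satisfies $Y^*YH=X^*IH=IH$ and $CH=IXH=IH$. Both $Y^*Y$ and $I$ are ideals of $\A$, and $CI\subset C$. So \eqref{range} gives the claim.

\emph{Step 5. $C\subset I$.}

Consider the invariant ideals $G$ with $G\cap C\subset\A$. For a chain of ideals, the intersection of $C$ with their closed union is the closed union of their intersections with $C$. So by Zorn's lemma there is a maximal such $G$. We claim that $N\subset G$.

Suppose not, and denote images in $\B/G$ by bars. Then $\bar N\ne0$, and $\bar N^\circ=0$ by Lemma \ref{rot}(i). By Proposition \ref{exist} and Lemma \ref{rev}(iii), $\bar\A$ has a nonzero reversible ideal $I_1$. Let $G_1\supsetneq G$ be the invariant ideal whose image is generated by $I_1$.

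Take a self-adjoint $k\in G_1\cap C$. An irreducible representation of $\B/G$ that is nonzero on $\bar k$ is nonzero on both $\bar I$ and $I_1$. By Step 3 and Lemma \ref{erg}(i), it satisfies $\bar kH\subset\bar IH\subset I_1H$. Now \eqref{range} gives $\bar k\in I_1\bar\F I_1=I_1$. So $k-a\in G$ for some $a\in\A$.

For an approximate unit $(u_i)$ of $I$ we have $u_i(k-a)u_i\in G\cap C\subset\A$, by Step 4. Hence $k=\lim u_iku_i\in\A$. Thus $G_1\cap C\subset\A$, contrary to the maximality of $G$.

So $N\subset G$, and Step 2 gives $C\subset G$. Therefore $C\subset\A$, and $C=ICI\subset I$.

Steps 4 and 5 show that $I$ is reversible. Each irreducible representation of $I$ occurs in an irreducible representation of $\B$, and so, by Step 3, is carried by one of the spaces $H_j$ of a cycle of length at most $r$. Since $YH_j=H_{j+1}$, we get $\widehat Y^{r!}=\mathrm{id}$.
\end{proof}

The classifying space can be defined from $(X,J)$ alone.

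\begin{para}
Let $\Omega$ be the set of linear functionals on $X$ of the form
\begin{equation}\label{tau}
\tau(y)=\frac1n\sum_{j\in\Z/n}\omega_j(\ip{x,y}).
\end{equation}
Here $n\ge1$, the $\omega_j$ are pairwise inequivalent pure states of $\A$, the state $\omega_0$ is nonzero on some periodic ideal, and $x\in X$ is a contraction such that
$$
\omega_{j+1}(a)=\omega_j(\ip{x,ax}),\qquad a\in\A,\ j\in\Z/n .
$$
We give $\Omega$ the weak$^*$ topology.
\end{para}

\begin{lem}\label{Om}
The set $\Omega$ consists of the restrictions to $X$ of the vector states given by balanced vectors of those cycles that are nonzero on some periodic ideal.
\end{lem}

\begin{proof}
Let $\xi=n^{-1/2}\sum_j\xi_j$ be a balanced vector of a cycle that is nonzero on a periodic ideal $I$. Take $x$ from Lemma \ref{peak}(i), and let $\omega_j$ be the state of $\A$ given by $\xi_j\in IH$. Then $\ip{y\xi,\xi}=\ip{x^*y\xi,\xi}$ has the form \eqref{tau}.

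Conversely, let $\tau$ be given by \eqref{tau}. Extend $\omega_0$ to a pure state of $\B$, with GNS vector $\xi_0$. By Lemma \ref{rev}(iv) the GNS representation is a cycle, say of length $m$, and we may assume that $\xi_0\in H_0$. The unit vectors $\xi_j=x^j\xi_0$ give the states $\omega_j$. In particular $\xi_n$ gives $\omega_0$. Since $z_0\in\A''$ and $\A$ is irreducible on $H_0$, the vector $\xi_n$ is a multiple of $\xi_0$. After a rotation we have $\xi_n=\xi_0$.

As $x$ is a contraction, $x^*\xi_{j+1}=\xi_j$. Now \eqref{shift} shows that $m\mid n$ and $\xi_j\in H_j$. The $\omega_j$ are inequivalent, so $m=n$. The balanced vector $n^{-1/2}\sum_j\xi_j$ is fixed by $x$ and gives $\tau$.
\end{proof}

By Lemma \ref{peak}(ii), each $\tau\in\Omega$ has exactly one extension to a state $\psi_\tau$ of $\B$. Let $\pi_\tau$ be the corresponding cycle. The circle acts on $\Omega$ by scalar multiplication, and $\pi_{\lambda\tau}\cong\pi_\tau\circ\gamma_\lambda$. The unitaries $u\in\A$ act on $\Omega$ by $\tau\mapsto\tau(u^*\cdot\,u)$. By the transitivity theorem, the orbit of $\tau$ under them consists of the functionals given by all the balanced vectors of $\pi_\tau$.

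\begin{thm}\label{class}
The map
$$
N\mapsto Z(N)=\{\tau\in\Omega:\ \pi_\tau(N)=0\}
$$
is an order-reversing bijection from the ideals $N$ of $\B$ with $N^\circ=0$ onto the closed subsets $Z\subset\Omega$ that are invariant under the unitaries of $\A$ and satisfy $\T Z=\Omega$.
\end{thm}

\begin{proof}
The set $Z(N)$ is invariant under unitaries, and $\T Z(N)=\Omega$ by Lemma \ref{rot}(i). Let a net $\tau_i\in Z(N)$ converge to $\tau\in\Omega$. A cluster point of the states $\psi_{\tau_i}$ vanishes on $N$ and extends $\tau$, so it is $\psi_\tau$. Hence $Z(N)$ is closed.

If $N_1\not\subset N_2$, some irreducible representation vanishes on $N_2$ but not on $N_1$. By Proposition \ref{loc} and Lemma \ref{Om} it is $\pi_\tau$ for some $\tau\in Z(N_2)\setminus Z(N_1)$. So $N_1\subset N_2$ if and only if $Z(N_1)\supset Z(N_2)$.

It remains to realize a given set $Z$. Let $R$ be the ideal of $\B$ generated by all periodic ideals, and put
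$$
N=R\cap\bigcap_{\tau\in Z}\ker\pi_\tau .
$$
Let $I$ be periodic. By Lemma \ref{rev}(iv) every irreducible representation of $I$ occurs in some $\pi_\tau$, and we can take $\tau\in Z$ because $\T Z=\Omega$. So $N\cap I=0$. Lemma \ref{rev}(ii) gives $N^\circ R=0$, whence $N^\circ=0$. Clearly $Z\subset Z(N)$.

Let $\tau\in Z(N)$. Since $\ker\pi_\tau$ is prime and does not contain $R$, it contains $\bigcap_{\tau'\in Z}\ker\pi_{\tau'}$. By \cite[3.4.2]{Dix}, the pure state $\psi_\tau$ is the weak$^*$ limit of the states given by unit vectors $\eta_i$ of representations $\pi_{\tau_i}$ with $\tau_i\in Z$.

Choose a periodic ideal $I$, of period $p$, on which $\pi_\tau$ is nonzero. The restriction of $\psi_\tau$ to $I$ has norm $1$, so $\norm{z_I\eta_i}\to1$. We may therefore assume that $\eta_i=z_I\eta_i$. By Lemma \ref{rev}(iv), $\eta_i$ then lies in the base of $\pi_{\tau_i}$, and this cycle has length at most $p$.

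Take a contraction $x\in X$ with $\tau(x)=1$. Then $\eps_i=\norm{x\eta_i-\eta_i}\to0$, and \eqref{shift} gives
$$
\norm{z_{j+1}\eta_i}\le\norm{z_j\eta_i}+\eps_i
$$
for all $j$. Going round the cycle, we see that the numbers $\norm{z_j\eta_i}$ differ by at most $p\eps_i$. So the distance from $\eta_i$ to the balanced vectors of $\pi_{\tau_i}$ tends to $0$. The functionals given by those vectors belong to $Z$, by invariance under unitaries. As $Z$ is closed, $\tau\in Z$.
\end{proof}

\begin{rem}
Katsura \cite{Ka07} parametrized the invariant ideals of $\TT$ by the pairs $(\A\cap N,J)$ and characterized the pairs that occur; see also \cite{MS}. Every ideal $N$ of $\TT$ is given by the invariant ideal $N^\circ$ and by the ideal $N/N^\circ$ of $\TT/N^\circ$, to which Theorem \ref{class} applies. So the ideals of $\TT$ correspond bijectively to triples consisting of one of Katsura's pairs and a set $Z$ as above.

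Complete descriptions were known for transformation group algebras of abelian groups \cite{Wi}, for graph algebras \cite{HS} and for singly generated dynamical systems \cite{Ka21}. The last of these uses subsets of the product of the underlying space with $\T$. The space $\Omega$ takes the place of the periodic part of that product.
\end{rem}

\section{Examples}

{\bf Example 1.} Let $\A\subset L(\ell^2)$ be generated by $1$ and the compact operators, and let $\chi$ be its character. Let $\delta=\mathrm{Ad}\,u$, where $u\in L(\ell^2)$ is unitary. We list the algebras $\B(\A,U)$ with $U$ unitary, that is, with $J=\A$.

The ideal $\A$ has period $1$, and $\Omega$ consists of the functionals
$$
U^*a\mapsto\bar\lambda\ip{u^*a\xi,\xi}\qquad\text{and}\qquad U^*a\mapsto\bar\lambda\chi(a),
$$
where $\lambda\in\T$ and $\norm\xi=1$. A subset invariant under unitaries is given by the sets $\Lambda_1$ and $\Lambda_2$ of values of $\lambda$ in the two families. A net from the first family can converge to a member of the second only if $\xi_i\to0$ weakly. The unimodular limits of $\ip{u\xi_i,\xi_i}$ along such nets are exactly the points of the essential spectrum $\sigma_e(u)$. By Theorem \ref{class} the extensions correspond to the pairs of closed sets with
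$$
\Lambda_1\ne\emptyset,\qquad\Lambda_1\cdot\sigma_e(u)\subset\Lambda_2 .
$$

If $u$ is the bilateral shift, then $\Lambda_2=\T$, and $\Lambda_1$ is any nonempty closed set. In all these extensions $\sigma(U)=\T$, and the norms and spectral radii of the operators $aU$ are the same. Only the one with $\Lambda_1=\T$ has property $(*)$. So in Theorem \ref{iso} one can neither omit the weights nor replace spectra by spectral radii.

\medskip
{\bf Example 2.} Let $\A_1\subset M_2$ consist of the matrices $\mathrm{diag}(s,t)$, and let $\A_2\subset M_3$ consist of the matrices $\mathrm{diag}(s,t,t)$. In both cases let $U_i$ be the matrix unit $e_{12}$. The obvious isomorphism $\A_1\to\A_2$ intertwines $\delta_1$ and $\delta_2$, and all the operators $aU_i$ are nilpotent. Yet $\B(\A_1,U_1)=M_2$ and $\B(\A_2,U_2)=M_2\oplus\C$. So outside the class of coefficient algebras the condition $\phi(J_1)=J_2$ is needed.

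\medskip
{\bf Example 3.} Let $\A$ be the algebra of convergent sequences. It acts on $\ell^2\oplus L^2(\T^2)$, diagonally on the first summand and by the scalar $a_\infty=\lim a_n$ on the second. Let $S$ be the unilateral shift and let $\lambda_1,\lambda_2$ be the coordinate functions on $\T^2$. For $\zeta\in\T$ put
$$
U=S\oplus\lambda_1,\qquad V_\zeta=\zeta S\oplus\lambda_2 .
$$
These are commuting isometries. The algebra $\A$ is a coefficient algebra for each of them, and the endomorphisms do not depend on $\zeta$.

For $a,b\in\A$ the spectrum of $aU+bV_\zeta$ is the union of the disc of radius $|a_\infty+\zeta b_\infty|$ and the annulus with radii $\big||a_\infty|-|b_\infty|\big|$ and $|a_\infty|+|b_\infty|$. This union is the disc of radius $|a_\infty|+|b_\infty|$ for every $\zeta$. On the other hand $V_\zeta e=\zeta Ue\ne0$ for $e=(1,0,0,\dots)$, so the triples $(\A,U,V_\zeta)$ are pairwise nonisomorphic. Thus the spectra of the first order operators do not determine an extension by two commuting partial isometries.

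\end{document}
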